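# The optimal zero-free disk for independence polynomials of uniform hypergraphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fix $k\ge3$. We prove that the largest disk about $0$ free of zeros of independence polynomials of $k$-uniform hypergraphs of maximum degree $\Delta$ has radius
$$\frac{(k-2)\log\Delta-k\log\log\Delta-k\log(k-2)-1+o(1)}{\Delta}.$$
For linear $k$-uniform hypergraphs the radius is
$$\frac{(k-1)\big(\log\Delta-\log\log\Delta-\log(k-1)\big)+o(1)}{\Delta}.$$
In both cases the best previous lower bound was $(1+o(1))/(e\Delta)$, and the order of magnitude was unknown. The second formula answers a question of Bencs and Buys. Both zero-freeness results are multivariate and allow edges of any size at least $k$.

## 1. Introduction

Hypergraphs $H=(V,E)$ are finite, with edges of size at least $2$. A set of vertices is *independent* if it contains no edge. For $\boldsymbol\lambda\in\mathbb C^V$, let
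$$Z_H(\boldsymbol\lambda)=\sum_{I\text{ independent}}\boldsymbol\lambda^I,\qquad \boldsymbol\lambda^I=\prod_{u\in I}\lambda_u .$$
We write $Z_H(\lambda)$ when all $\lambda_u=\lambda$. A hypergraph is *linear* if distinct edges share at most one vertex.

Let $\rho_k(\Delta)$ be the infimum of $|\lambda|$ over all zeros of $Z_H(\lambda)$, where $H$ is $k$-uniform with maximum degree at most $\Delta$. Define $\rho_k^{\rm lin}(\Delta)$ in the same way using only linear $H$.

### Previous results

Put $\lambda_s(\Delta)=(\Delta-1)^{\Delta-1}/\Delta^\Delta\sim1/(e\Delta)$. Shearer [9] showed that $\rho_2(\Delta)=\lambda_s(\Delta)$; see also [8]. The main theorem of Galvin, McKinley, Perkins, Sarantis and Tetali [3] states that $Z_H\ne0$ for every hypergraph of maximum degree $\Delta$ when all $|\lambda_u|\le\lambda_s(\Delta+1)$. Bencs and Buys [1] improved this radius to $\lambda_s(\Delta)$. Graphs show that no further improvement holds for all hypergraphs in terms of $\Delta$ alone.

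For $k\ge3$ a logarithmic gap remained. An example of Samotij in [3] gives $\rho_k(\Delta)=O(\log\Delta/\Delta)$ for odd $k$. Zhang [11] found linear examples for every $k\ge3$, disproving a conjecture of [3]. Together, [1] and [11] give
$$\lambda_s(\Delta)\le\rho_k(\Delta)\le\rho_k^{\rm lin}(\Delta)\le\frac{6k\log\Delta}{\Delta}\qquad(\Delta>100k^2).$$
Bencs and Buys [1, §1.1] determined the optimal disk for uniform linear hypertrees and posed the asymptotics of $\rho_k^{\rm lin}(\Delta)$ as an open problem.

To my knowledge, later work does not narrow this gap. Liu, Wang, Yin and Yu [4] obtain a zero-free neighbourhood, of width $O(\Delta^{-2})$, of a long positive real segment. Neumann's multi-body criteria [5] give disks of radius of order $1/\Delta$ in this setting.

### New results

Throughout, $L=\log\Delta$ is the natural logarithm, and
$$G_k=(k-2)L-k\log L-k\log(k-2)-1,\qquad G_k^{\rm lin}=(k-1)\big(L-\log L-\log(k-1)\big).$$

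**Theorem 1.** *Fix $k\ge3$ and $\varepsilon>0$, and let $\Delta$ be sufficiently large.*

*(a) Suppose $H$ has maximum degree at most $\Delta$ and all its edges have size at least $k$. Then $Z_H(\boldsymbol\lambda)\ne0$ whenever all $|\lambda_u|\le(G_k-\varepsilon)/\Delta$.*

*(b) For some $k$-uniform $H$ of maximum degree at most $\Delta$, the polynomial $Z_H(\lambda)$ has a zero with $|\lambda|<(G_k+\varepsilon)/\Delta$.*

*Hence $\Delta\,\rho_k(\Delta)=G_k+o(1)$.*

**Theorem 2.** *Fix $k\ge3$ and $\varepsilon>0$, and let $\Delta$ be sufficiently large.*

*(a) Suppose $H$ is as in Theorem 1(a) and any two distinct vertices lie in at most $\Delta/L^2$ common edges. Then $Z_H(\boldsymbol\lambda)\ne0$ whenever all $|\lambda_u|\le(G_k^{\rm lin}-\varepsilon)/\Delta$.*

*(b) For some linear $k$-uniform $H$ of maximum degree at most $\Delta$, the polynomial $Z_H(\lambda)$ has a negative zero with $|\lambda|<(G_k^{\rm lin}+\varepsilon)/\Delta$.*

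*Hence $\Delta\,\rho_k^{\rm lin}(\Delta)=G_k^{\rm lin}+o(1)$.*

The simplest form of the method applies to all hypergraphs. It shows that edges of size $2$ are the only obstacle to a radius of order $\log\Delta/\Delta$.

**Theorem 3.** *Fix $\varepsilon\in(0,1)$, and let $\Delta$ be sufficiently large. Suppose $H$ has maximum degree at most $\Delta$ and each vertex lies in at most $\Delta_2\le\Delta$ edges of size $2$. Then $Z_H(\boldsymbol\lambda)\neq0$ whenever*
$$|\lambda_u|\le\frac{1-\varepsilon}{e\,\max\{\Delta_2,\;2\Delta/L\}}\quad\text{for all }u.$$

If $\Delta_2\ge2\Delta/L$, this is asymptotically optimal by Shearer's theorem. Otherwise it is optimal up to a constant factor by Theorem 1(b).

Theorem 1 has two immediate consequences.

* The approximation algorithm of [3, §5] needs only a zero-free disk and bounded degrees and edge sizes. It therefore gives an FPTAS in the interior of our larger disks, for bounded edge size.
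* Question 1 of [3] asks whether the zero-free locus $\mathcal U_{\Delta,k}$ about $0$ grows strictly with $k$. The answer is yes for $k=2$ and large $\Delta$. Indeed, by [7, Proposition 2.1], zeros for graphs accumulate at every boundary point of the domain $\{-\alpha d^d/(d+\alpha)^{d+1}:|\alpha|<1\}$, where $d=\Delta-1$. So $\mathcal U_{\Delta,2}$ lies in a disk of radius $O(1/\Delta)$, which is strictly inside the disk of Theorem 1(a).

### Method

Conditioning vertices to be occupied shrinks edges and eventually produces edges of size $2$. The inductions in [1, 3] prove non-vanishing for the conditioned hypergraphs too, so they stop at Shearer's radius. We instead expand each conditioned partition function completely in terms of *induced* subhypergraphs. The expansion is a sum over the leaves of a decision tree, and we bound it by comparison with a probability distribution on the leaves.

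All asymptotics are as $\Delta\to\infty$ with $k$ and $\varepsilon$ fixed. They are uniform in the hypergraph and in the leaf considered. Edges are denoted by $f$, and $e$ is Euler's number.

## 2. The expansion

Fix $H=(V,E)$ of maximum degree at most $\Delta$, and a *root* $v\in V$. For $U\subseteq V$, let $Z(U)$ be the independence polynomial of the induced subhypergraph $H[U]$, whose edges are the edges of $H$ contained in $U$.

A *state* is a triple $(S,D,F)$. Here $S$ and $D$ are disjoint vertex sets, $v\in S$, and $F$ is a set of edges each of which meets $S$. Define
$$Z(S,D,F)=\sum\big\{\boldsymbol\lambda^I:\ S\subseteq I\subseteq V\setminus D,\ I\text{ contains no edge of }E\setminus F\big\}.$$
An edge is *live* if it is not in $F$, meets $S$, and misses $D$.

Each application will specify which vertices are *heavy for $S$*. This property will always be preserved when $S$ grows.

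Build a tree starting from $(\{v\},\emptyset,\emptyset)$. At each state apply the first applicable rule below, breaking ties by fixed orders on $V$ and $E$.

1. If a live edge is contained in $S$, then $Z(S,D,F)=0$. Discard the state.
2. If a live edge $f$ has $f\setminus S=\{u\}$, use
$$Z(S,D,F)=Z(S,D+u,F).$$
We say that $u$ is *forced*, with *witness* $f$.
3. If some $u\notin S\cup D$ is heavy for $S$, ask a *vertex question*:
$$Z(S,D,F)=Z(S,D+u,F)+Z(S+u,D,F).$$
The first child is the answer *no*, and $u$ is *rejected*. The second is the answer *yes*, and $u$ is *accepted*.
4. If there is a live edge $f$, ask an *edge question*:
$$Z(S,D,F)=Z(S,D,F+f)-Z(S\cup f,D,F+f).$$
Again the children are the answers *no* and *yes*. In the second case, call $f\setminus S$ a *block*.
5. Otherwise the state is a *leaf*. Discarded states do not count as leaves.

The tree is finite, since $|S|+|D|+|F|$ increases at each step. At a leaf, every edge outside $F$ either meets $D$ or misses $S\cup D$, and no edge of $F$ lies in $V\setminus(S\cup D)$. So $Z(S,D,F)=\boldsymbol\lambda^SZ(V\setminus(S\cup D))$ at a leaf, and
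$$Z(V)-Z(V-v)=\sum_{\text{leaves}}\pm\boldsymbol\lambda^S\,Z(V\setminus(S\cup D)).\tag{1}$$

For a leaf $\ell=(S,D,F)$, put $s=|S|$. On the path to $\ell$, let $x$ be the number of blocks, $N$ the number of vertex questions, and $W$ the set of witnesses. The rules give the following facts.

**(F1)** Each witness has exactly one vertex outside $S$, namely its forced vertex. Hence distinct forced vertices have distinct witnesses, $|D|\le N+|W|$, and no witness contains a rejected vertex.

**(F2)** The set $S$ is the disjoint union of the root, the accepted vertices and the blocks. Each block has at least two vertices, so $s\ge2x+1$. No vertex of a block was heavy just before the block was added.

**(F3)** No vertex or edge is asked about twice. There are at most $\Delta s$ edge questions, and every vertex asked about is heavy for the final set $S$.

At most one leaf has $s=1$, since it requires every answer to be no. We call it *trivial*.

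Given $r,a>0$, define the *weight* of a leaf by
$$w(\ell)=r^s\exp\big(a(s-1+N+|W|)\big).$$

**Lemma 4.** *Suppose that for every induced subhypergraph of $H$ and every root, the associated tree satisfies*
$$\sum_\ell w(\ell)\le1-e^{-a}.\tag{2}$$
*Then $|Z_H(\boldsymbol\lambda)|\ge e^{-a|V|}$ whenever all $|\lambda_u|\le r$.*

*Proof.* We use the standard ratio induction, as in [3, 8, 9]. We show by induction on $|U|$ that $|Z(U)|\ge e^{-a}|Z(U-v)|$ for $v\in U\subseteq V$. For each leaf of the tree of $H[U]$ rooted at $v$, the induction hypothesis gives
$$|Z(U\setminus(S\cup D))|\le e^{a(s-1+|D|)}|Z(U-v)|.$$
By (1), (F1) and (2), we get $|Z(U)-Z(U-v)|\le(1-e^{-a})|Z(U-v)|$. This completes the induction, and $Z(\emptyset)=1$ gives the lemma. ∎

The hypotheses of our theorems pass to induced subhypergraphs. So it suffices to verify (2) for an arbitrary $H$ satisfying them and an arbitrary root.

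To sum the weights we use Kraft's inequality in the following form. Assign *odds* $q>0$ to each question, depending only on the path to that question. Walk down the tree, answering yes with probability $q/(1+q)$. The probability $P(\ell)$ of reaching $\ell$ satisfies
$$P(\ell)\ge\Big(\prod_{\text{yes answers}}q\Big)\exp\Big(-\sum_{\text{all questions}}q\Big),\tag{3}$$
where the product and sum run along the path to $\ell$. Since $\sum_\ell P(\ell)\le1$, every nonempty set $\mathcal A$ of leaves satisfies
$$\sum_{\ell\in\mathcal A}w(\ell)\le\max_{\ell\in\mathcal A}\frac{w(\ell)}{P(\ell)}.\tag{4}$$

## 3. Proof of Theorem 3

Let $a=1/\max\{\Delta_2,2\Delta/L\}$ and $r=(1-\varepsilon)a/e$. Declare no vertex heavy, so that $N=0$. Give each edge question odds $1/\Delta$.

A witness of size at least $3$ has at least two vertices in $S$. So the trivial leaf has $|W|\le\Delta_2$, and its weight is at most $re^{a\Delta_2}\le(1-\varepsilon)a$.

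For the same reason, every leaf has $|W|\le(\Delta_2+\Delta/2)s$. Hence $w\le\xi^s$, where
$$\xi=re^{a(1+\Delta_2+\Delta/2)}\le2a\Delta^{1/4}.$$
Since $a\le L/(2\Delta)$, we have $e\xi\sqrt\Delta\le1$. A nontrivial leaf has $s\ge3$, and (3) gives $P\ge\Delta^{-x}e^{-s}\ge\Delta^{-(s-1)/2}e^{-s}$. Therefore
$$w/P\le\Delta^{-1/2}\big(e\xi\sqrt\Delta\big)^s\le\Delta(e\xi)^3=O(a^3\Delta^{7/4})=o(a).$$
By (4), the total weight is at most $(1-\varepsilon+o(1))a\le1-e^{-a}$. Lemma 4 applies. ∎

## 4. Proof of Theorem 1(a)

For each edge $f$, fix a $k$-element subset $f^\circ\subseteq f$, called its *core*. By (F1), the core of a witness has at least $k-1\ge2$ vertices in $S$.

Put $r=(G_k-\varepsilon)/\Delta$ and $a=r+1/\Delta$. By the definition of $G_k$,
$$\Delta^2r^ke^{a\Delta}=e^{-\varepsilon}+o(1),\qquad 1-e^{-a}=r+\frac{1-o(1)}\Delta.\tag{5}$$

Let $\delta=\Delta^{-1/2}$ and
$$t(u,S)=\frac1\Delta\,\#\{f\in E:\ u\in f^\circ,\ f^\circ\cap S\neq\emptyset\}\in[0,1].$$
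Call $u$ heavy for $S$ if $t(u,S)>\delta$. If $u$ is asked about, let $t_u>\delta$ be the value of $t(u,\cdot)$ at that moment. The function $t$ increases with $S$, and $\sum_ut(u,S)\le k|S|$. So at every leaf
$$\sum_{u\text{ asked}}t_u\le ks,\qquad N\le ks\sqrt\Delta.$$

Give edge questions odds $1/\Delta$, and give the vertex question about $u$ odds $t_u$. By (3),
$$P\ge e^{-(k+1)s}\,\Delta^{-x}\prod_{u\text{ accepted}}t_u.\tag{6}$$

We divide the leaves into three classes.

### The trivial leaf

Here $W=\emptyset$, so the weight is at most $re^{ak\sqrt\Delta}=r+o(1/\Delta)$.

### Principal leaves

Call a leaf *principal* if its path has exactly one yes, given to an edge question about an edge of size $k$. There are at most $\Delta$ principal leaves. Each has $s=k$, and by (F2) no vertex of $S-v$ is heavy for $\{v\}$.

A witness whose core contains $v$ also has a vertex of $S-v$ in its core, so there are at most $(k-1)\delta\Delta$ such witnesses. Every other witness contains all of $S-v$, so there are at most $\Delta$ of those. Thus $w\le(1+o(1))r^ke^{a\Delta}$. By (5), the principal leaves have total weight at most $(e^{-\varepsilon}+o(1))/\Delta$.

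### All other leaves

We show that these have total weight $o(1/\Delta)$. Put $\gamma=L^{-1/k}$, and define $A,A',\beta$ by
$$re^{A}=\gamma,\qquad A'=a\Delta-(k-3)A,\qquad\beta=re^{A'}.$$
By (5), $r^{k-2}e^{a\Delta}=\Theta(L^{-2})=\Theta(\gamma^{2k})$. Hence
$$\beta=r^{k-2}e^{a\Delta}\gamma^{3-k}=\Theta(\gamma^{k+3}),\qquad \Delta r\beta=\Theta(\gamma^3).\tag{7}$$
In particular, for large $\Delta$ we have $0\le A'\le A=O(L)$ and $r\le\delta\beta\le\delta\gamma$.

Fix a leaf. Order $S$ by time of entry, ordering each block arbitrarily. For each witness $f$, list $f^\circ\cap S$ in this order. Charge $A'/\Delta$ to the second vertex of the list, and $A/\Delta$ to each vertex in positions $3,\dots,k-1$. Each witness distributes a total charge of exactly $a$. So if $c_u$ is the total charge on $u$, then
$$r^se^{a|W|}=\prod_{u\in S}re^{c_u}.$$
We bound the factors as follows.

* The root has charge $0$, so its factor is $r$.
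* Every vertex has $c_u\le A$, so its factor is at most $\gamma$.
* An accepted vertex $u$ is charged only by cores containing an earlier vertex, so $c_u\le At_u$. By convexity of the exponential, its factor is at most $(1-t_u)r+t_u\gamma\le2\gamma t_u$.
* If an accepted vertex $u$ is the second vertex of $S$, then $c_u\le A't_u$. The same argument bounds its factor by $2\beta t_u$.
* Let $u_1,u_2$ be the first two vertices of a block. By (F2), each lies in the cores of at most $\delta\Delta$ edges whose core contains a vertex preceding the block. Any other witness charges nothing to $u_1$ and at most $A'/\Delta$ to $u_2$. Thus $c_{u_1}\le\delta A$ and $c_{u_2}\le\delta A+A'$. The two factors have product at most $r\beta e^{2\delta A}\le2r\beta$.

Also $e^{a(s-1+N)}\le e^s$. Combining these bounds with (6) and (7) gives a constant $C\ge1$ such that
$$\frac wP\le e^{(k+2)s}\,r\,(2\Delta r\beta)^x(2\gamma)^{s-1-2x}\le r\,(C\gamma)^s\gamma^{x-1}.\tag{8}$$
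For large $\Delta$ we have $C\gamma\le1$.

Now suppose the leaf is neither trivial nor principal. If its first yes answers a vertex question, the fourth bullet improves (8) by the factor $\beta/\gamma=O(\gamma^{k+2})$. Then $w/P=O(r\gamma^{k+1})$.

If its first yes answers an edge question, then $x\ge1$. Either that edge has more than $k$ vertices or there is another yes, so $s\ge k+1$. Again (8) gives $w/P=O(r\gamma^{k+1})$.

Since $r\gamma^k=r/L=O(1/\Delta)$, inequality (4) bounds the total weight of these leaves by $O(\gamma/\Delta)=o(1/\Delta)$.

### Conclusion

Adding the three classes gives $\sum_\ell w(\ell)\le r+(e^{-\varepsilon}+o(1))/\Delta$. By (5), this is at most $1-e^{-a}$ for large $\Delta$. Lemma 4 applies. ∎

## 5. Proof of Theorem 1(b)

We analyse a recursive construction by a normal-families argument of the kind used in [1, 7].

Let $d=\Delta-1$, and let $H_0$ be a single root vertex. To form $H_{n+1}$, take a new root $v$, disjoint new $(k-1)$-sets $K_1,\dots,K_d$, and $d^2$ disjoint copies of $H_n$ with roots $v_{ij}$, for $1\le i,j\le d$. Add all the edges $K_i+v$ and $K_i+v_{ij}$. Every $H_n$ is $k$-uniform with maximum degree at most $\Delta$.

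Suppose that (b) fails for arbitrarily large $\Delta$, and consider only such $\Delta$. Then no induced subhypergraph of any $H_n$ has a zero in the disk
$$\Omega=\{\lambda:|\lambda|<(G_k+\varepsilon)/\Delta\}.$$

**Step 1: the recursion.** The function $R_n=Z_{H_n}/Z_{H_n-\text{root}}-1$ is holomorphic on $\Omega$ and omits $-1$. Put
$$b=(1+\lambda)^{k-1}-\lambda^{k-1},\qquad\mu=\lambda^{k-1}/b,\qquad\varphi(y)=(1+y)^{-d},\qquad T_n=\mu\,\varphi(R_n).$$
Note that $b=1+o(1)$ uniformly on $\Omega$.

Consider the part of $H_{n+1}-v$ formed by $K_i$ and its $d$ copies of $H_n$. Independent sets not containing all of $K_i$ contribute $bZ_{H_n}^d$. Those containing $K_i$ contribute $bZ_{H_n}^dT_n$. In particular $T_n\ne-1$. Occupying $v$ allows only sets of the first kind, so
$$R_0=\lambda,\qquad R_{n+1}=\lambda\varphi(T_n)=\Phi_\lambda(R_n),\qquad\text{where }\Phi_\lambda(y)=\lambda\varphi(\mu\varphi(y)).$$

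**Step 2: convergence.** Keep $\Delta$ fixed, and choose a small closed disk about $0$ on which $\varphi$ is injective. For all sufficiently small $\lambda\ne0$, the maps $\lambda\varphi$ and $\mu\varphi$ send this disk injectively into itself, with Lipschitz constant at most $1/2$. So $R_n$ converges uniformly near $\lambda=0$. For these $\lambda$ we have $T_0\ne0$, so $R_1\ne R_0$. By injectivity, $R_{n+1}\ne R_n$ for all $n$.

On $\Omega\setminus\{0\}$ the functions $R_n$ omit $0$ and $-1$, so they form a normal family by Montel's theorem. All subsequential limits agree near $0$. Hence $R_n$ converges locally uniformly on $\Omega$ to a holomorphic function $R$.

We have $R(0)=0$ and $R(\lambda)=\Phi_\lambda(R(\lambda))\ne0$ for small $\lambda\neq0$. So $R$ is nonconstant, and it omits $-1$ by Hurwitz's theorem. Thus $T=\mu\varphi(R)$ is holomorphic on $\Omega$, with $T(0)=0$ and $R(1+T)^d=\lambda$. In particular $T$ omits $-1$.

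**Step 3: the fixed point is not repelling.** We claim that, throughout $\Omega$,
$$|\Phi_\lambda'(R)|=\frac{d^2|R||T|}{|1+R||1+T|}\le1.\tag{9}$$
Otherwise $R(\lambda)$ is a repelling fixed point of $\Phi_\lambda$ for all $\lambda$ in a nonempty open set. An orbit that converges to a repelling fixed point is eventually constant. So some $R_{n+1}-R_n$ has uncountably many zeros and vanishes identically. This contradicts Step 2.

**Step 4: $|T|<1/d$ on $\Omega$.** For large $d$, the inequality $|T|\le1/d$ implies
$$|\lambda|/3\le|R|\le3|\lambda|.\tag{10}$$
Suppose $|T|=1/d$ at some point. There $R$ and $T$ are $o(1)$, so (9) gives $|R|\le2/d$, and then $|\lambda|\le6/d$. But now $|T|=|\mu||1+R|^{-d}=O(d^{-2})$, a contradiction. The claim follows because $T(0)=0$ and $\Omega$ is connected.

**Step 5: the contradiction.** Take
$$\lambda=-\frac{G_k+\varepsilon/2+i\pi k}{\Delta}.$$
This lies in $\Omega$ for large $\Delta$, and the definition of $G_k$ gives $d^2\lambda^ke^{-d\lambda}\to z:=e^{\varepsilon/2-1}$.

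By (9) and (10), $dT=O(1/L)$. Put $Y=d^2\lambda T$. Then
$$dR=d\lambda\big(1-dT+O(L^{-2})\big)=d\lambda-Y+o(1).$$
In particular $R/\lambda\to1$, so (9) gives $|Y|\le1+o(1)$. Since $dR^2=o(1)$, we also have
$$Y=d^2\lambda\mu(1+R)^{-d}=(z+o(1))e^{Y}.$$

A subsequential limit $Y_0=p+iq$ therefore satisfies $|Y_0|\le1$ and $Y_0=ze^{Y_0}$. Taking imaginary parts gives $|q|=|Y_0||\sin q|\le|\sin q|$, so $q=0$. Then $z=pe^{-p}\le1/e$, which is false. ∎

## 6. Proof of Theorem 2(a)

Fix cores as in Section 4. Put
$$\theta=L^{-2},\qquad r=\frac{G_k^{\rm lin}-\varepsilon}{\Delta},\qquad a=r+\frac1{\Delta L},\qquad B=\frac{a\Delta}{k-1}.$$
Then
$$re^B=e^{-\varepsilon}+o(1),\qquad B=(1+o(1))L,\qquad1-e^{-a}=r+\frac{1-o(1)}{\Delta L}.\tag{11}$$

Define a symmetric $V\times V$ matrix $M$ with zero diagonal by
$$M(u,u')=\frac1\Delta\,\#\{f\in E:\ u,u'\in f^\circ\}\qquad(u\ne u').$$
Its entries are at most $\theta$, and its row sums are at most $k$. So $M^2$ has entries at most $k\theta$ and row sums at most $k^2$.

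Call $u$ heavy for $S$ if $(M^2\mathbf 1_S)(u)>\theta$. By (F3), $N\le k^2L^2s$. The trivial leaf has $W=\emptyset$, so its weight is $r+O(L^4/\Delta^2)$. By (4), (11) and Lemma 4, it suffices to choose odds such that
$$w/P\le\Delta^{-5/4}\quad\text{for every nontrivial leaf.}\tag{12}$$

**Step 1: the defect of a leaf.** Fix a leaf, with final set $S$. Define
$$g_u=\frac1\Delta\,\#\{f\in W:u\in f^\circ\}\in[0,1]\quad(u\in S),\qquad\sigma=\sum_{u\in S}(1-g_u).$$
Each witness has at least $k-1$ core vertices in $S$, so $(k-1)|W|\le\Delta(s-\sigma)$. By (11),
$$w\le(re^B)^se^{-B\sigma}e^{a(s+N)}\le\exp\big(-(\varepsilon-o(1))s-(1-o(1))L\sigma\big).\tag{13}$$

Let $y=M\mathbf 1_S$. Then
$$g_u\le y_u\le\theta s\quad(u\in S),\qquad\sum_{u\text{ rejected}}y_u\le(k-1)\sigma.\tag{14}$$
The inequality $g_u\le y_u$ holds because a witness core containing $u$ contains another vertex of $S$. For the last inequality, recall from (F1) that rejected vertices lie in no witness. A vertex $u'\in S$ lies in the cores of at most $(1-g_{u'})\Delta$ non-witness edges. So $\sum_{u\text{ rejected}}M(u,u')\le(k-1)(1-g_{u'})$, and we sum this over $u'\in S$.

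**Step 2: blocks create defect.** Form a set $X$ by choosing two vertices from each block. By (F2), for each $u\in X$ the sum of $M^2(u,u')$ over $u'\in X$ in earlier blocks is at most $\theta$. Each block also contributes four ordered pairs from within itself. Hence
$$\|M\mathbf 1_X\|^2=\sum_{u,u'\in X}M^2(u,u')\le4\theta x+4k\theta x\le6k\theta x.$$
By (14) and the Cauchy–Schwarz inequality,
$$2x-\sigma\le\sum_{u\in X}g_u\le\langle M\mathbf 1_X,\mathbf 1_S\rangle\le\sqrt{6k\theta xs}\le\frac x2+3k\theta s.$$
Therefore
$$x\le\tfrac23\sigma+2k\theta s.\tag{15}$$

**Step 3: answers to vertex questions are predictable.** We use the perceptron algorithm and its classical mistake-bound argument [2, 6], which we give in full.

Let $m_u$ be row $u$ of $M$, so that $\|m_u\|^2\le k\theta$ and $\langle m_u,\mathbf 1_S\rangle=y_u$. Put $\eta=1/(2k\theta)$. Along the path, maintain a vector $\omega\in\mathbb R^V$, initially $0$.

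At the vertex question about $u$, *guess* yes if $\langle m_u,\omega\rangle\ge1/2$, and no otherwise. If the guess is wrong, replace $\omega$ by $\omega+\chi\eta m_u$, where $\chi=1$ if the answer was yes and $\chi=-1$ if it was no. Each guess depends only on the preceding path.

Let $J$ be the number of wrong guesses on the path to our leaf. Put $\kappa_u=1-g_u$ for accepted $u$, and $\kappa_u=y_u$ for rejected $u$. These numbers are nonnegative, and their sum is at most $k\sigma$ by (14). At a wrong guess of either kind,
$$\chi\langle m_u,\mathbf 1_S-\omega\rangle\ge\tfrac12-\kappa_u.$$
So the update lowers $\|\mathbf 1_S-\omega\|^2$ by at least the (possibly negative) amount
$$2\eta\big(\tfrac12-\kappa_u\big)-\eta^2k\theta=\eta\big(\tfrac12-2\kappa_u\big).$$
This squared norm starts at $s$ and stays nonnegative. Thus $\eta(J/2-2k\sigma)\le s$, that is,
$$J\le4k(\theta s+\sigma).\tag{16}$$

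**Step 4: summation.** Give edge questions odds $1/(\Delta L)$. Give a vertex question odds $L^3$ if the guess is yes, and $L^{-3}$ if it is no. The random answer then agrees with the guess with probability $(1+L^{-3})^{-1}$, and disagrees with probability $L^{-3}(1+L^{-3})^{-1}$. Consequently
$$\log(1/P)\le x\log(\Delta L)+\frac sL+3J\log L+\frac N{L^3}.\tag{17}$$
By (15), (16) and $N\le k^2L^2s$, the right side is at most $(\tfrac23+o(1))L\sigma+o(s)$. Together with (13), this gives
$$w/P\le\exp(-\varepsilon s/2-L\sigma/4)\tag{18}$$
for large $\Delta$. We now verify (12) in three ranges.

* If $s\ge L^2/2$, then (18) gives $w/P\le e^{-\varepsilon L^2/4}\le\Delta^{-5/4}$.
* If $10\le s<L^2/2$, then all $g_u\le1/2$ by (14). So $\sigma\ge5$, and (18) gives (12).
* If $2\le s\le9$, then $|W|\le s^2\theta\Delta$, because each witness contains two vertices of $S$. So $w\le(1+o(1))r^s$. Also $J=O(1)$ by (16), so (17) gives $1/P\le\Delta^{x+o(1)}$. Since $x\le(s-1)/2$, we get $w/P\le\Delta^{-(s+1)/2+o(1)}\le\Delta^{-5/4}$.

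This proves (12), and hence Theorem 2(a). ∎

## 7. Proof of Theorem 2(b)

We apply Zhang's operation [11] of adding a private vertex to each edge, starting from a Steiner system, and sharpen the analysis.

Let $h=k-1$. Let $d$ be the largest multiple of $h$ not exceeding $\Delta$, and put $n=(h-1)d+1$. Then $n\equiv1\pmod{h(h-1)}$, so $n$ is odd. By Wilson's theorem [10], for all large $n$ in this residue class there is a family of $h$-subsets of $[n]$, called *lines*, such that every pair of points lies in exactly one line. Every point then lies in $d$ lines.

Add a new private vertex to each line. The resulting hypergraph $H$ is linear and $k$-uniform, with maximum degree $d\le\Delta$. Let $\tau(U)$ be the number of lines meeting $U\subseteq[n]$. Classifying independent sets by their set $U$ of unoccupied points gives
$$\lambda^{-n}Z_H(\lambda)=\sum_{U\subseteq[n]}\lambda^{-|U|}(1+\lambda)^{\tau(U)}.\tag{19}$$

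Put $r=(G_k^{\rm lin}+\varepsilon)/\Delta$ and $Q=(1-r)^{-d/h}$. Then $rQ\to e^\varepsilon$ and $Q=\Theta(\Delta/L)$.

**The case $k=3$.** The lines are the edges of the complete graph on $[n]$. So $\tau(U)=jd/2+j(n-j)/2$, where $j=|U|$. Since $rQ>1$, there is $r_0\in(0,r)$ with $r_0=(1-r_0)^{d/2}$. At $\lambda=-r_0$, the right side of (19) equals
$$\sum_{j=0}^n\binom nj(-1)^j(1-r_0)^{j(n-j)/2}.$$
As $n$ is odd, the terms $j$ and $n-j$ cancel. So $Z_H(-r_0)=0$.

**The case $k\ge4$.** Let $|U|=j\ge1$. The sizes of the intersections of $U$ with the lines have sum $jd$, and their squares have sum $jd+j(j-1)$. By Cauchy–Schwarz, $\tau(U)\ge jd^2/(d+j-1)$. Since $hd=d+n-1$, this reads
$$\frac hd\,\tau(U)\ge j+\frac{j(n-j)}{d+j-1}.$$
At $\lambda=-r$, the terms of (19) with $U\neq\emptyset$ therefore have total absolute value at most
$$\sum_{j=1}^n\binom nj(rQ)^{-j}\,Q^{-j(n-j)/(d+j-1)}.$$

For $j\le d/5$, we have $(n-j)/(d+j-1)\ge3/2$, because $n\ge2d$. These terms sum to at most
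$$(1+Q^{-3/2})^n-1=o(1).$$
For $j>d/5$, we have $j/(d+j-1)\ge1/6$. These terms sum to at most
$$(rQ)^{-d/5}(1+Q^{-1/6})^n=e^{-\varepsilon d/5+o(d)}=o(1).$$

Hence $(-r)^{-n}Z_H(-r)=1+o(1)$. Since $n$ is odd, $Z_H(-r)<0$. As $Z_H(0)=1$, there is a zero in $(-r,0)$. ∎
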